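\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\Hm}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\bC}{\mathbf C}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\title[Cones and partial regularity for Alt--Phillips membranes]
{Minimizing Cones and Partial Regularity in the Alt--Phillips Multiple Membrane Problem}
\author{Claude}
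\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R35; Secondary 35B65, 49J40, 26D10}
\keywords{Alt--Phillips problem, multiple membranes, minimizing cones, singular set, Hardy inequality}

\begin{document}
\begin{abstract}
We study the Alt--Phillips energy for $N$ ordered membranes with exponent
$0<\gamma<1$, introduced by Ma. For concave weights and every $N$, we
determine exactly which one-sided one-dimensional cones minimize. For three
membranes with equal weights, the two-gap cone minimizes if and only if
$\gamma\ge(14+4\sqrt6)/25$. The proof rests on a nonlinear Hardy inequality
with sharp constant. For strictly concave weights we classify all
one-dimensional minimizing cones when $\gamma\le(4N+6)/(6N+3)$ and when
$\gamma$ is near $1$. In the first range, which contains $(0,2/3]$ for every
$N$, each free boundary in $\R^d$ is $C^{1,\alpha}$ outside a closed singular
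set of dimension at most $d-2$. This dimension is attained, and $2/3$ is the
largest bound on $\gamma$ that works for all $N$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A reactant that diffuses into a porous catalyst, and is consumed at a rate
proportional to $c^{\gamma-1}$ with $0<\gamma<1$, may be used up before it
reaches the core. Its steady concentration $c$ is modelled by a minimizer of
the Alt--Phillips energy $\int|\nabla c|^2+c^\gamma$, and the front
$\p\{c>0\}$ is a free boundary. When several species turn into one another,
their cumulative concentrations are ordered and each species has its own
front. Ma \cite{Ma} proposed an energy of ordered membranes for this
situation. The present paper concerns the ways in which the fronts can meet.

\subsection{The membranes model}
For an open set $\Omega\subset\R^d$ and maps $U=(u_1,\dots,u_N)$ with
$u_1\ge\dots\ge u_N$, let
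\begin{equation}\label{eq:J}
 \J(U,\Omega)=\int_\Omega\bigl(|\nabla U|^2+W(U)+G(x,U)\bigr)\,dx,\qquad
 W(U)=\sum_{i=1}^{N-1}w_i\,g_i^\gamma,\qquad g_i=u_i-u_{i+1}.
\end{equation}
The weights $w_i$ are positive. The perturbation $G$ is measurable in $x$,
is $K$-Lipschitz in $U$, and vanishes at $U=0$. A \emph{minimizer} is an
ordered $H^1_{\rm loc}$ map that minimizes $\J$ among ordered compactly
supported perturbations. Its free boundaries are
$\Gamma_i=\Omega\cap\p\{g_i>0\}$. We use the exponents
\[
 \beta=\frac2{2-\gamma}\in(1,2),\qquad \delta=2\beta-3\in(-1,1),\qquad
 \sigma=1+\frac\gamma2 .
\]
The number $\delta$ increases with $\gamma$ and vanishes at $\gamma=2/3$.
A \emph{minimizing cone} is a nonzero $\beta$-homogeneous minimizer in $\R^d$
with $G=0$.

\subsubsection{Weights}
Put $w_0=w_N=0$. The weights are \emph{concave} if $2w_i\ge w_{i-1}+w_{i+1}$
for $1\le i<N$, and \emph{strictly concave} if all these inequalities are
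strict.

\subsubsection{One-dimensional cones}
Let $\e_i\in\R^N$ have its first $i$ entries equal to $1-i/N$ and the others
equal to $-i/N$. An ordered vector of zero mean is then $\sum_ig_i\e_i$.
By \cite[Lemma~6.1]{Ma}, for each nonempty $S\subseteq\{1,\dots,N-1\}$ there
is exactly one vector
\begin{equation}\label{eq:CS}
 \bC^S=\sum_{i\in S}a_i\e_i\qquad\text{with}\qquad a_i>0,\quad
 \beta^2\,\bC^S\cdot\e_i=w_ia_i^{\gamma-1}\quad(i\in S).
\end{equation}
Set $\bC^\varnothing=0$. By \cite[Theorem~6.2]{Ma}, every minimizing cone on
$\R$ is one of the critical cones
\[
 U_{S^+,S^-}(x)=\bC^{S^+}x_+^\beta+\bC^{S^-}x_-^\beta,\qquad
 S^+\cup S^-\neq\varnothing .
\]
We call it \emph{one-sided} if $S^+$ or $S^-$ is empty, and \emph{two-sided}
otherwise. It is a \emph{single-gap} cone if $|S^+|+|S^-|=1$. With $\bC^S$ we
associate
\begin{equation}\label{eq:lambda}
 m_i=a_i\,\bC^S\cdot\e_i=\beta^{-2}w_ia_i^\gamma,\qquad
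 \lambda_S=\min_{0\ne\xi\in\R^S}
 \frac{\bigl|\sum_{i\in S}a_i\xi_i\e_i\bigr|^2}{\sum_{i\in S}m_i\xi_i^2}.
\end{equation}

\subsection{Background and related work}
The scalar problem goes back to \cite{Ph,AP}, and the viscosity theory of its
flat free boundaries is in \cite{DS21}. For ordered membranes, De Silva and
Savin \cite{DS24} proved partial regularity at the endpoint $\gamma=0$, and
Savin and Yu \cite{SY19,SY20,SY23} treated the endpoint $\gamma=1$.

The closest work is \cite{Ma}, on which we build. It proves that minimizers
of \eqref{eq:J} are $C^{1,\beta-1}$ and have homogeneous blowups. For
strictly concave weights it proves that single-gap cones minimize, and that
$\Gamma_i$ is $C^{1,\alpha}$ near points with such a blowup. It gives no
bound on the size of the set of remaining points. It also shows that
$U_{S^+,S^-}$ does not minimize if $S^+\cap S^-\ne\varnothing$. The other
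cones are studied there only for $N=3$, where they are
$U_{\rm II}=U_{\{1,2\},\varnothing}$ and $U_{\rm IV}=U_{\{1\},\{2\}}$ up to
reflection. Put
\[
 \gamma_*=\frac{14+4\sqrt6}{25}\approx0.952 .
\]
For equal weights, \cite{Ma} leaves the minimality of $U_{\rm II}$ undecided
between $\gamma_*$ and about $0.968$, and that of $U_{\rm IV}$ between $2/3$
and about $0.911$.

Several ideas below come from earlier work. Averaging over choices of
membranes, delaying one gap, and overlapping two profiles are used in special
cases in \cite[Proposition~6.3, Lemmas~7.4 and~7.8]{Ma}. Hardy's inequality
decides the linear stability of homogeneous solutions in
\cite[Lemma~7.3]{Ma}, as it does in celestial mechanics \cite{BS}.
For scalar Alt--Phillips cones, Savin and Yu \cite{SY25} prove minimality by
foliations, and Carducci and Tortone \cite{CT} find by calibration the exact
range in which the radial cone minimizes. The dimension reduction is
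Federer's \cite{Fe}, in the form used for free boundaries in \cite{We,Ve}.
The main new ingredient is Theorem~\ref{thm:hardy}, which extends Hardy's
inequality, with no loss in the constant, to the full nonlinear remainder of
the potential.

\subsection{Main results}
Set
\[
 \gamma_N^-=\frac{4N+6}{6N+3},\qquad \gamma_N^+=\frac{2N+4}{3N+2}.
\]
These correspond to $\delta=3/(2N)$ and $\delta=2/N$. Both decrease to $2/3$
as $N\to\infty$.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Exact criterion for one-sided cones.}
For concave weights, any $N$, and $|S|\ge2$, the cone $\bC^Sx_+^\beta$
minimizes if and only if $\delta\ge\sqrt{1-\lambda_S}$
(Theorem~\ref{thm:one}). For $N=3$ this settles $U_{\rm II}$ for all positive
weights and all $\gamma$. With equal weights it minimizes exactly when
$\gamma\ge\gamma_*$ (Corollary~\ref{cor:II}).

\item \emph{Classification for any number of membranes.}
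For $\gamma\le\gamma_N^-$, only single-gap cones can minimize on $\R$. For
$\gamma\ge\gamma_N^+$, $N\ge3$, and concave weights with $w_1=w_{N-1}$, a
two-sided cone minimizes. For strictly concave weights and $\gamma$ near $1$,
the cone $U_{S^+,S^-}$ minimizes if and only if $S^+\cap S^-=\varnothing$
(Theorem~\ref{thm:class}).

\item \emph{Partial regularity.}
For strictly concave weights and $\gamma\le\gamma_N^-$, each $\Gamma_i$ is a
$C^{1,\alpha}$ hypersurface outside a closed singular set of dimension at
most $d-2$, which is locally finite if $d=2$ (Theorem~\ref{thm:reg}). The
range is $\gamma\le6/7$ for three membranes. The dimension $d-2$ is attained
for every $N\ge3$ (Proposition~\ref{prop:example}).
\end{enumerate}

We do not find the exact threshold for two-sided cones. For $U_{\rm IV}$ with
equal weights, (ii) reduces the undecided range to $6/7<\gamma<10/11$.

\section{Preliminaries}

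In Sections~2--4 we take $d=1$ and $G=0$. Write $\phi_0(x)=x_+^\beta$. We
will use
\[
 \beta\gamma=1+\delta,\qquad \beta\sigma=2+\delta,\qquad
 2\gamma(1-\gamma)\beta^2=1-\delta^2,
\]
together with $\phi_0'=\beta\phi_0^{\gamma/2}$ and
$2\phi_0''=\gamma\beta^2x^{\beta-2}$ for $x>0$.

\subsection{Gap coordinates and scalar energies}
Let $F_S=\{\sum_{i\in S}g_i\e_i:g_i\ge0\}$, which we call a \emph{face}.
For $i\le j$ one has $\e_i\cdot\e_j=i(N-j)/N$, so that
$\e_i\cdot\e_j\ge|\e_i||\e_j|/(N-1)$. By the triangle inequality,
\begin{equation}\label{eq:angle}
 P\cdot Q\ge\frac{|P||Q|}{N-1}\qquad\text{for all ordered $P,Q$ of zero mean.}
\end{equation}
Summing $m_i$ in \eqref{eq:lambda} gives $W(\bC^S)=\beta^2|\bC^S|^2$.

For a nonnegative $H^1$ function $\phi$ on $(r,s)$, put
\begin{equation}\label{eq:square}
 E(\phi)=\int_r^s\bigl(|\phi'|^2+\beta^2\phi^\gamma\bigr)
 =\int_r^s\bigl(\phi'-\beta\phi^{\gamma/2}\bigr)^2
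 +\frac{2\beta}\sigma\bigl(\phi(s)^\sigma-\phi(r)^\sigma\bigr).
\end{equation}
The same computation shows, for $A,B>0$, that
\begin{equation}\label{eq:amgm}
 \int_r^s\bigl(A|\phi'|^2+B\beta^2\phi^\gamma\bigr)
 \ge\frac{2\beta}\sigma\sqrt{AB}\,\bigl|\phi(s)^\sigma-\phi(r)^\sigma\bigr|.
\end{equation}

\subsection{Projection onto a face}
Let $\widehat w^S$ be the piecewise affine function of $i\in\{0,\dots,N\}$
that interpolates $w$ at the nodes $S\cup\{0,N\}$. Concavity gives
$\widehat w^S\le w$. Strict concavity gives $\widehat w^S_i<w_i$ for
$i\in\{1,\dots,N-1\}\setminus S$.

\begin{lemma}\label{lem:face}
Let $V$ be an ordered $H^1$ map on a bounded interval $I$, with gaps $g_i$ and
with endpoint values in $F_S$. There is an $H^1$ map $\widetilde V:I\to F_S$
with the same endpoint values such that
\[
 \J(\widetilde V,I)\le\J(V,I)-\sum_{i=1}^{N-1}(w_i-\widehat w_i^S)\int_Ig_i^\gamma .
\]
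In particular, if the weights are concave or $S=\{1,\dots,N-1\}$, the
minimality of an $F_S$-valued map need only be tested against $F_S$-valued
competitors.
\end{lemma}

\begin{proof}
List $S\cup\{0,N\}$ as $0=k_0<\dots<k_m=N$. Choose indices
$j_\ell\in(k_{\ell-1},k_\ell]$, $1\le\ell\le m$, uniformly and independently.
Replace every membrane of the $\ell$th block by $v_{j_\ell}$ and subtract the
mean. This gives a map $V^{\mathbf j}$ with values in $F_S$, equal to $V$
wherever $V\in F_S$. Before the mean is subtracted, the expected Dirichlet
density is exactly $|V'|^2$, and subtracting the mean can only lower it.
Subadditivity gives
\[
 W(V^{\mathbf j})=\sum_{\ell=1}^{m-1}w_{k_\ell}(v_{j_\ell}-v_{j_{\ell+1}})^\gamma
 \le\sum_{\ell=1}^{m-1}w_{k_\ell}\sum_{j_\ell\le i<j_{\ell+1}}g_i^\gamma .
\]
For $k_{\ell-1}<i\le k_\ell$, the coefficient of $g_i^\gamma$ on the right is
$w_{k_\ell}$ if $j_\ell\le i$, and $w_{k_{\ell-1}}$ otherwise. The first case
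has probability $(i-k_{\ell-1})/(k_\ell-k_{\ell-1})$, so the expected
coefficient is $\widehat w_i^S$. Take for $\widetilde V$ a map
$V^{\mathbf j}$ of least energy.
\end{proof}

\subsection{Expansion of the energy}
For $x>0$ and $s\ge-x^\beta$, define
\begin{equation}\label{eq:R}
 R(x,s)=x^{\beta\gamma}+\gamma x^{\beta-2}s-(x^\beta+s)^\gamma\ge0 .
\end{equation}
Let $U=U_{S^+,S^-}$ with $S^+\cap S^-=\varnothing$, and put $S=S^+\cup S^-$.
For $i\in S^\pm$, take $a_i$ and $m_i$ from $\bC^{S^\pm}$ and set
\[
 \theta_i=\frac{\bC^{S^\mp}\cdot\e_i}{\bC^{S^\pm}\cdot\e_i}\ge0 .
\]
Every $F_S$-valued competitor can be written as
\[
 V(x)=U(x)+\sum_{i\in S^+}a_i\psi_i(x)\e_i+\sum_{i\in S^-}a_i\psi_i(-x)\e_i,
\]
where the $\psi_i\in H^1(\R)$ have compact support and $\psi_i\ge-\phi_0$.
Energy differences are taken on any interval containing the support of $V-U$.

\begin{lemma}\label{lem:expand}
With this notation,
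\[
 \J(V)-\J(U)=\int_\R|V'-U'|^2+\beta^2\sum_{i\in S}m_i\left[
 \int_{-\infty}^0\bigl(\psi_i^\gamma-\gamma\theta_i|x|^{\beta-2}\psi_i\bigr)
 -\int_0^\infty R(x,\psi_i)\right].
\]
\end{lemma}

\begin{proof}
We have $U\in W^{2,1}_{\rm loc}$, with $2U''=\gamma\beta^2|x|^{\beta-2}\bC^{S^\pm}$
for $\pm x>0$. Hence
\[
 \J(V)-\J(U)=\int|V'-U'|^2-2U''\cdot(V-U)+W(V)-W(U).
\]
Now use $a_i\bC^{S^\pm}\cdot\e_i=m_i$ and $w_ia_i^\gamma=\beta^2m_i$ for
$i\in S^\pm$.
\end{proof}

\section{One-sided cones with several active gaps}

Fix $S$ with $|S|\ge2$, and let $U=\bC^Sx_+^\beta$.

\begin{theorem}\label{thm:one}
Suppose that the weights are concave, or that $S=\{1,\dots,N-1\}$. Then $U$
minimizes if and only if
\begin{equation}\label{eq:criterion}
 \delta\ge\sqrt{1-\lambda_S}.
\end{equation}
Condition \eqref{eq:criterion} is necessary for all positive weights.
\end{theorem}

We first bound the eigenvalue.

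\begin{lemma}\label{lem:lambda}
One has $0<\lambda_S\le1-2/N$.
\end{lemma}

\begin{proof}
The $\e_i$ are linearly independent, so $\lambda_S>0$. Pick $k\in S$, put
$P=a_k\e_k$ and $Q=\bC^S-P$, and let $c=P\cdot Q/(|P||Q|)$. In
\eqref{eq:lambda} take $\xi_k=1/|P|$ and $\xi_i=-1/|Q|$ for $i\ne k$. The
numerator is $2-2c$. The denominator is $2+c(|P|/|Q|+|Q|/|P|)\ge2+2c$. By
\eqref{eq:angle}, $\lambda_S\le(1-c)/(1+c)\le1-2/N$.
\end{proof}

\subsection{Non-minimality below the threshold}

\begin{lemma}\label{lem:necessary}
For any positive weights, $U$ does not minimize if $\delta<\sqrt{1-\lambda_S}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose $\delta\ge0$, so that $\lambda_S<1-\delta^2$. Let $\xi$
attain \eqref{eq:lambda}, normalized by $\sum m_i\xi_i^2=1$. Take
$\psi_i=t\xi_i\eta$ with $\eta\in C_c^\infty(0,\infty)$. Locally uniformly in
$x>0$ we have $\beta^2R(x,s)=\frac{1-\delta^2}4s^2x^{-2}+O(|s|^3)$. Thus
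Lemma~\ref{lem:expand} gives
\[
 \J(V)-\J(U)=t^2\int_0^\infty\Bigl(\lambda_S|\eta'|^2
 -\frac{1-\delta^2}4\frac{\eta^2}{x^2}\Bigr)+O(|t|^3).
\]
The constant $1/4$ in Hardy's inequality is sharp, so the integral is negative
for a suitable $\eta$.

\emph{Step 2.} Suppose $\delta<0$. Put $M_{ij}=a_ia_j\,\e_i\cdot\e_j>0$. Since
$m_i=\sum_jM_{ij}$,
\[
 \Bigl|\sum_ia_i\xi_i\e_i\Bigr|^2=\sum_im_i\xi_i^2-\sum_{i<j}M_{ij}(\xi_i-\xi_j)^2 .
\]
Fix $k\in S$. On $(0,1)$ let $\phi=((x-\tau)_+/(1-\tau))^\beta$ and
$V=U+a_k(\phi-\phi_0)\e_k$. Bounding $\int_0^1|\phi'-\phi_0'|^2$ below by
$\int_0^\tau|\phi_0'|^2$, we find
\begin{align*}
 \J(V)-\J(U)&=m_k\bigl(E(\phi)-E(\phi_0)\bigr)-(m_k-M_{kk})\int_0^1|\phi'-\phi_0'|^2\\
 &\le\frac{\beta^2}{2+\delta}\Bigl[\frac{m_k\tau^2}{1-\tau}
 -(m_k-M_{kk})\tau^{2+\delta}\Bigr].
\end{align*}
Since $m_k>M_{kk}$ and $\delta<0$, this is negative for small $\tau>0$.
\end{proof}

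\subsection{Minimality at and above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Necessity is Lemma~\ref{lem:necessary}. Assume \eqref{eq:criterion}. Then
$\delta>0$ by Lemma~\ref{lem:lambda}, and $\Lambda:=1-\delta^2\le\lambda_S$.
By Lemma~\ref{lem:face} it suffices to consider $F_S$-valued competitors $V$.
Here all $\theta_i$ vanish, so Lemma~\ref{lem:expand} and \eqref{eq:lambda}
give
\[
 \J(V)-\J(U)\ge\sum_{i\in S}m_i\left[
 \int_{-\infty}^0\bigl(\Lambda|\psi_i'|^2+\beta^2\psi_i^\gamma\bigr)
 +\int_0^\infty\bigl(\Lambda|\psi_i'|^2-\beta^2R(x,\psi_i)\bigr)\right].
\]
By \eqref{eq:amgm}, the first integral is at least
$\frac{2\beta}\sigma\sqrt\Lambda\,\psi_i(0)^\sigma$. By
Theorem~\ref{thm:hardy}, the second is at least
$-\frac{2\beta}\sigma\sqrt\Lambda\,\psi_i(0)^\sigma$. Hence $\J(V)\ge\J(U)$.
\end{proof}

For $\gamma\ge\gamma_*$, which means $\delta\ge\sqrt{2/3}$, define
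$s_\gamma\ge1$ and $\rho_\gamma\ge1$ by
\[
 \frac{3s_\gamma}{(2+s_\gamma)(1+2s_\gamma)}=1-\delta^2,\qquad
 \rho_\gamma=s_\gamma^{1-\gamma}\,\frac{1+2s_\gamma}{2+s_\gamma}.
\]

\begin{corollary}[Type II]\label{cor:II}
Let $N=3$ and $w_1,w_2>0$. Then $U_{\rm II}$ minimizes if and only if
\[
 \gamma\ge\gamma_*\qquad\text{and}\qquad\rho_\gamma^{-1}\le w_2/w_1\le\rho_\gamma .
\]
\end{corollary}

\begin{proof}
Put $s=a_2/a_1$. By \eqref{eq:CS}, $w_2/w_1=s^{1-\gamma}(1+2s)/(2+s)$. This is
increasing in $s$ and is inverted by $s\mapsto1/s$. The $2\times2$ matrix
$(M_{ij}/m_i)$ has the eigenvalue $1$, so $\lambda_S$ is its determinant:
\[
 \lambda_S=\frac{3s}{(2+s)(1+2s)}=\frac3{5+2(s+1/s)}\le\frac13 .
\]
Thus \eqref{eq:criterion} holds exactly when $\delta\ge\sqrt{2/3}$ and
$s_\gamma^{-1}\le s\le s_\gamma$.
\end{proof}

\begin{remark}
The criterion is also explicit for $w_i=i(N-i)$ and $S=\{1,\dots,N-1\}$.
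Since $\sum_j\e_i\cdot\e_j=i(N-i)/2$, all the $a_i$ are equal. The inverse of
the matrix $(\e_i\cdot\e_j)$ is $-D^2$, where $D^2$ is the Dirichlet second
difference. So $1/\lambda_S$ is the largest eigenvalue of
$\xi\mapsto-D^2(\frac12i(N-i)\xi_i)$. On the basis $1,i,\dots,i^{N-2}$ this
map is triangular, with diagonal entries $(k+1)(k+2)/2$ for $0\le k\le N-2$.
Hence the cone minimizes exactly when $\delta\ge\sqrt{1-2/(N(N-1))}$.
\end{remark}

\section{Two-sided cones and classification}

\begin{theorem}\label{thm:class}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\gamma\le\gamma_N^-$, then for any positive weights every minimizing
cone on $\R$ is a single-gap cone.
\item Let the weights be concave, $1\le j<N/2$, and $w_j=w_{N-j}$. Then
$U_{\{j\},\{N-j\}}$ minimizes whenever $\delta\ge2j/N$. For $j=1$ this
condition reads $\gamma\ge\gamma_N^+$.
\item Let $w^*$ be strictly concave. There is $\ep>0$ such that, for
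$1-\ep<\gamma<1$ and $|w-w^*|<\ep$, the cone $U_{S^+,S^-}$ minimizes if and
only if $S^+\cap S^-=\varnothing$.
\end{enumerate}
\end{theorem}

For concave weights all single-gap cones minimize
\cite[Proposition~6.3]{Ma}, so (a) is then a complete classification.

\subsection{Non-minimality for \texorpdfstring{$\gamma\le\gamma_N^-$}{small gamma}}
We overlap the two halves of the cone and then undo the shifts slowly, over a
long interval. The slow return is what carries the argument past
$\gamma=2/3$. Put $b_\beta=\int_0^1(t(1-t))^{\beta-1}dt$.

\begin{lemma}\label{lem:overlap}
Let $P=\bC^{S^+}$ and $Q=\bC^{S^-}$ be nonzero, and let $c=P\cdot Q/(|P||Q|)$.
If $\delta<4cb_\beta$, then $U=U_{S^+,S^-}$ does not minimize.
\end{lemma}

\begin{proof}
For $T>1$, let $\chi(t)=\int_t^Ts^{-1-\delta}ds\big/\int_1^Ts^{-1-\delta}ds$
on $[1,T]$, and $\chi=0$ beyond $T$. Then
\[
 \kappa_T:=\int_1^\infty t^{1+\delta}|\chi'|^2\,dt
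 =\Bigl(\int_1^Ts^{-1-\delta}ds\Bigr)^{-1}\longrightarrow\max\{\delta,0\}
 \qquad\text{as }T\to\infty .
\]
Put $\tau_1=|Q|^2/(|P|^2+|Q|^2)$ and $\tau_2=1-\tau_1$. For $k=1,2$, define
\[
 z_k(x)=\begin{cases}(x+\tau_k)_+,&x+\tau_k\le1,\\
 x+\tau_k\,\chi(x+\tau_k),&x+\tau_k\ge1.\end{cases}
\]
Each $z_k$ is Lipschitz, equals $x_+$ outside a compact set, and satisfies
$0\le z_k\le(x+\tau_k)_+$. By \eqref{eq:square},
\[
 E(z_k^\beta)-E(\phi_0)=\beta^2\int z_k^{1+\delta}(z_k'-1)^2\le\beta^2\tau_k^2\kappa_T .
\]
Take $V(x)=Pz_1(x)^\beta+Qz_2(-x)^\beta$. Its two terms overlap exactly on
$(-\tau_1,\tau_2)$. There $z_1(x)=x+\tau_1$ and $z_2(-x)=\tau_2-x$, so the
mixed Dirichlet term equals $-2\beta^2b_\beta\,P\cdot Q$. Since $W$ is
subadditive, with $W(P)=\beta^2|P|^2$ and $W(Q)=\beta^2|Q|^2$, we obtain
\[
 \frac{\J(V)-\J(U)}{\beta^2}
 \le\bigl(\tau_1^2|P|^2+\tau_2^2|Q|^2\bigr)\kappa_T-2b_\beta\,P\cdot Q
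 \le\frac{|P||Q|}2\bigl(\kappa_T-4cb_\beta\bigr).
\]
As $c>0$, the right side is negative for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(a)}]
Here $\delta\le3/(2N)<\sqrt{2/N}$. Lemmas~\ref{lem:lambda}
and~\ref{lem:necessary} therefore exclude one-sided cones with more than one
gap.

For two-sided cones, by \eqref{eq:angle} it suffices to check
$\delta<4b_\beta/(N-1)$. The function $\delta\mapsto\log b_\beta$ is convex.
At $\delta=0$ we have $b_\beta=\pi/8$, and the derivative of $\log b_\beta$
there is $(\Gamma'/\Gamma)(3/2)-(\Gamma'/\Gamma)(3)=-\ell$, where
$\ell=2\log2-\frac12$. Using $e^t\ge1+t$,
\[
 4b_\beta\ge\frac\pi2e^{-\ell\delta}\ge\frac{1+\log(\pi\ell/2)}\ell-\delta
 >\frac32-\delta,
\]
because the constant equals $1.5016\ldots$. Hence
$4b_\beta/(N-1)>(\frac32-\frac3{2N})/(N-1)=\frac3{2N}\ge\delta$.
\end{proof}

\subsection{Minimality for a symmetric pair of gaps}

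\begin{lemma}\label{lem:bridge}
Let $0<\delta<1$, and let $p\in H^1(-L,L)$ be nonnegative with
$p(\pm L)=L^\beta$. Then
\[
 E(p)-E(|x|^\beta)\ge-\frac{4\beta}\sigma(1-\delta)(\min p)^\sigma .
\]
\end{lemma}

\begin{proof}
Truncate $p$ at $L^\beta$, and replace $L^\beta-p$ by its symmetric decreasing
rearrangement. This does not increase $E$, so we may assume that $p$ is even
with $p(0)=\min p$. It remains to show that the energy difference on $(0,L)$
is at least $-\frac{2\beta}\sigma(1-\delta)p(0)^\sigma$. This is
\cite[Lemma~7.9]{Ma} with the constant found in its proof, and we recall the
argument.

If $p(0)=0$, use \eqref{eq:square}. Otherwise $p>0$, and by scaling we may
assume $p(0)=1$. With $z=p^{1/\beta}$, the difference on $(0,L)$ equals
\[
 \beta^2\int_0^Lz^{1+\delta}(z'-1)^2-\frac{2\beta^2}{2+\delta}.
\]
The function $\Phi(x,s)=2\delta\int_0^sr(x+r)^\delta dr$ satisfies
$4(x+s)^{1+\delta}\Phi_x\ge\Phi_s^2$. So for $\zeta=(z-x)_+$,
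\[
 z^{1+\delta}(z'-1)^2\ge(x+\zeta)^{1+\delta}|\zeta'|^2\ge-\frac d{dx}\Phi(x,\zeta).
\]
The integral is therefore at least $\Phi(0,1)=2\delta/(2+\delta)$, which gives
the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(b)}]
The vectors $P=\bC^{\{j\}}$ and $Q=\bC^{\{N-j\}}$ have equal length, and the
cosine of their angle is $c=j/(N-j)$. The hypothesis says
$(1-\delta)(1+c)\le1-c$. By Lemma~\ref{lem:face}, it suffices to consider
competitors $V=\phi_1P+\phi_2Q$ on $(-L,L)$ with $\phi_1,\phi_2\ge0$. Put
\[
 f=\max\{\phi_1,\phi_2\},\qquad q=\min\{\phi_1,\phi_2\},\qquad p=f+cq .
\]
Then $|V'|^2=|P|^2(|p'|^2+(1-c^2)|q'|^2)$ a.e., and
$W(V)=\beta^2|P|^2(f^\gamma+q^\gamma)$. Since $q\le f$, concavity gives
$p^\gamma\le f^\gamma+cq^\gamma$. Hence
\[
 \frac{\J(V)}{|P|^2}\ge E(p)+\int_{-L}^L\bigl((1-c^2)|q'|^2+(1-c)\beta^2q^\gamma\bigr).
\]
For the cone $U$ itself, $\J(U)=|P|^2E(|x|^\beta)$.

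The difference $\phi_1-\phi_2$ changes sign, so $\phi_1=\phi_2=h$ at some
point. There $q=h$ and $p=(1+c)h$, while $q(\pm L)=0$. Apply
Lemma~\ref{lem:bridge} to $p$, and \eqref{eq:amgm} to $q$ on each side of that
point. This gives
\[
 \frac{\J(V)-\J(U)}{|P|^2}\ge\frac{4\beta}\sigma
 \Bigl[(1-c)\sqrt{1+c}-(1-\delta)(1+c)^\sigma\Bigr]h^\sigma .
\]
The bracket is nonnegative because $\sigma<3/2$.
\end{proof}

\subsection{Minimality for \texorpdfstring{$\gamma$}{gamma} near 1}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(c)}]
Cones with a common gap are excluded by \cite[Lemma~7.1]{Ma}. There are
finitely many pairs $S^\pm$, so we fix a disjoint pair and let
$(\gamma,w)\to(1,w^*)$. The weights are then strictly concave.

\emph{Step 1.} At $\gamma=1$ and $w=w^*$, the equations \eqref{eq:CS} form the
nondegenerate linear system $4\bC^S\cdot\e_i=w_i$, $i\in S$. The quantity
$\bC^S\cdot\e_i$ is the sum of the first $i$ entries of $\bC^S$, so it is
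affine between consecutive nodes of $S\cup\{0,N\}$. Thus
$4\bC^S\cdot\e_i=\widehat w_i^S$ for all $i$, and
\[
 4a_i=2\widehat w_i^S-\widehat w_{i-1}^S-\widehat w_{i+1}^S
 \ge2w_i-w_{i-1}-w_{i+1}>0\qquad(i\in S).
\]
By the implicit function theorem and uniqueness, $\bC^S$ converges to this
solution as $(\gamma,w)\to(1,w^*)$. So $a_i$ and $m_i$ have positive limits.
For $i\in S^\pm$, the ratio $\theta_i$ tends to the value of
$\widehat w_i^{S^\mp}/w_i$ at $w^*$, which is less than $1$. Therefore there
are $\mu>0$ and $\theta<1$ such that, for $(\gamma,w)$ near $(1,w^*)$,
\[
 \theta_i\le\theta,\qquad
 \Bigl|\sum_{i\in S^+\cup S^-}a_i\xi_i\e_i\Bigr|^2\ge\mu\sum_{i\in S^+\cup S^-}m_i\xi_i^2 .
\]

\emph{Step 2.} By Lemmas~\ref{lem:face} and~\ref{lem:expand}, it is enough to
prove
\begin{equation}\label{eq:near1}
 \int_{-\infty}^0\Bigl(\mu|\psi'|^2+\beta^2\psi^\gamma-\beta^2\theta|x|^{\beta-2}\psi\Bigr)
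 +\int_0^\infty\Bigl(\mu|\psi'|^2-\beta^2R(x,\psi)\Bigr)\ge0
\end{equation}
for compactly supported $\psi\ge-\phi_0$. Let $H=\max_{x\le0}\psi$. Once
$\delta>0$ and $1-\delta^2\le\mu$, Theorem~\ref{thm:hardy} bounds the second
integral below by $-\frac{2\beta}\sigma\sqrt{1-\delta^2}\,H^\sigma$.

For the first integral put $\eta=2-\beta$, and split at $|x|=\eta H^{1/\beta}$.
Use $\psi\le H$ on the inner part and $\psi\le H^{1-\gamma}\psi^\gamma$ on the
outer part. This gives
\[
 \int_{-\infty}^0|x|^{\beta-2}\psi\le\frac{\eta^{\beta-1}}{\beta-1}H^\sigma
 +\eta^{-\eta}\int_{-\infty}^0\psi^\gamma .
\]
As $\gamma\to1$ we have $\eta^{\beta-1}\to0$ and $\eta^{-\eta}\to1$, so
eventually $\theta\eta^{-\eta}\le(1+\theta)/2$. By \eqref{eq:amgm}, the left
side of \eqref{eq:near1} is then at least
\[
 \left[\frac{2\beta}\sigma\Bigl(\sqrt{\mu(1-\theta)/2}-\sqrt{1-\delta^2}\Bigr)
 -\frac{\beta^2\eta^{\beta-1}}{\beta-1}\right]H^\sigma .
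\]
The bracket is positive for $\gamma$ close to $1$.
\end{proof}

\section{Partial regularity of the free boundaries}

From now on $d\ge1$, the weights are strictly concave, and $G$ is
$K$-Lipschitz. For a set $I$ of consecutive indices, let $\overline U^I$ be
$(u_j)_{j\in I}$ minus its mean. The weights of the gaps inside $I$ are again
strictly concave. Given $x_0\in\Gamma_i$, let $I$ be the largest such set that
contains $i$ and on which the values $u_j(x_0)$ agree. A \emph{blowup} at
$x_0$ is a locally uniform limit of $r_j^{-\beta}\overline U^I(x_0+r_jx)$ with
$r_j\downarrow0$. We keep the original labels of the gaps in a blowup.

\begin{definition}
A point $x_0\in\Gamma_i$ is \emph{regular} if some blowup at $x_0$ is a flat
single-gap cone $\bC^{\{k\}}(x\cdot\nu)_+^\beta$ for the block $I$. The set of
the other points of $\Gamma_i$ is denoted by $\Sigma_i=\Sigma_i(U)$.
\end{definition}

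\begin{theorem}\label{thm:reg}
Let $\gamma\le\gamma_N^-$ and let $U$ be a minimizer in $\Omega\subset\R^d$.
For each $i$, the set $\Sigma_i$ is closed in $\Omega$, and
$\Gamma_i\setminus\Sigma_i$ is a $C^{1,\alpha}$ hypersurface with
$\alpha=\alpha(d,\gamma)>0$. Moreover, $\Sigma_i$ is empty if $d=1$, is
locally finite if $d=2$, and has Hausdorff dimension at most $d-2$ if $d\ge3$.
\end{theorem}

\subsection{Known local estimates}
We use the following results of \cite{Ma}, valid for all $\gamma\in(0,1)$.
Constants may depend on $d,N,\gamma,w$ and an upper bound for $K$.

\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item Minimizers satisfy interior $C^{1,\beta-1}$ estimates in terms of their
$L^2$ norm \cite[Theorem~3.1]{Ma}.

\item If the gaps adjacent to a block $I$ are at least $\kappa>0$ at $x_0$,
then $\overline U^I$ minimizes an energy of the form \eqref{eq:J} in a ball
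$B_{r_0}(x_0)$, with a $K'$-Lipschitz perturbation. Here $r_0$ and $K'$ are
controlled by $\kappa$ and a $C^{0,1/2}$ bound for $U$ in a fixed ball about
$x_0$. Rescaling by $r$ turns $K'$ into $K'r^{2-\beta}$
\cite[Lemma~2.9, Proposition~2.11]{Ma}.

\item At $x_0\in\Gamma_i$, every sequence $r_j\downarrow0$ has a subsequence
along which the rescalings converge in $C^1_{\rm loc}$ to a minimizing cone
\cite[Theorem~5.4]{Ma}; the proof there applies to any sequence of radii.
A map on $\R^{d-1}$ minimizes with $G=0$ if and only if its constant extension
to $\R^d$ does \cite[Lemma~6.4]{Ma}.

\item Let $U$ minimize in $B_1$. There are $c,r_1>0$ such that
$\sup_{B_r}g_i\ge cr^\beta$ for $r<r_1$ if $0\in\Gamma_i$. Likewise
$\sup_{B_r}u_1\ge cr^\beta$ if $U$ has zero mean and
$0\in\overline{\{U\ne0\}}$ \cite[Corollary~4.3, Proposition~4.1]{Ma}.

\item There is $\ep_0>0$ such that, if $U$ minimizes in $B_1$ with
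$K\le\ep_0$ and $g_i\le\ep_0$, then $g_i=0$ in $B_{1/2}$
\cite[Proposition~4.2]{Ma}.

\item Near a regular point, $\Gamma_i$ is a $C^{1,\alpha}$ graph and the other
gaps of the block vanish \cite[Corollaries~6.6 and~6.7]{Ma}. Moreover, there
is $\ep_1>0$ with the following property. If $U$ has zero mean and minimizes
in $B_1$, $K\le\ep_1$, and $U$ is within $\ep_1$ of a flat single-gap cone in
$L^\infty(B_1)$, then all free boundary points in $B_{1/8}$ are regular.
\end{enumerate}

The last assertion is contained in the proofs in \cite{Ma}, as follows. By
(R5), $U=g_k\e_k$ in $B_{1/2}$, and a multiple of $g_k$ minimizes the
perturbed scalar energy. Then \cite[Lemmas~A.2 and~A.3]{Ma} make it flat in
$B_{1/4}$. Iterating \cite[Lemma~A.5]{Ma} at each free boundary point of
$B_{1/8}$, as in the proof of \cite[Theorem~A.6]{Ma}, gives a flat blowup
there.

\subsection{Dimension reduction}

\begin{lemma}\label{lem:closed}
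Let $U_j$ and $U$ be minimizers in $\Omega$ whose perturbations have a common
Lipschitz bound, and let $U_j\to U$ locally uniformly. If
$x_j\in\Sigma_i(U_j)$ and $x_j\to x\in\Omega$, then $x\in\Sigma_i(U)$.
\end{lemma}

\begin{proof}
By (R4), $x\in\Gamma_i(U)$. Suppose that $x$ is regular, with block $I$. For
large $j$ the gaps of $U_j$ adjacent to $I$ are bounded below at $x$. By (R1)
and (R2), the maps $\overline U_j^I$ minimize in a fixed ball about $x$, with
a fixed constant $K'$. Choose a small $r$ such that $K'r^{2-\beta}\le\ep_1$
and $r^{-\beta}\overline U^I(x+r\,\cdot)$ is within $\ep_1/2$ of a flat
single-gap cone in $B_1$. For large $j$, (R6) applies to
$r^{-\beta}\overline U_j^I(x+r\,\cdot)$, so $x_j$ is regular for
$\overline U_j^I$. The block of $U_j$ at $x_j$ lies in $I$, so $x_j$ is also
regular for $U_j$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
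Let $U_0$ be a minimizing cone in $\R^d$, $d\ge2$, and let
$0\ne y\in\Gamma_i(U_0)$. Every blowup $V$ at $y$ is constant in the direction
$y$. Its restriction $V'$ to $y^\perp$ is a minimizing cone, and
$\Sigma_i(V)=\Sigma_i(V')\times\R y$.
\end{lemma}

\begin{proof}
The map $\overline U_0^I$ is $\beta$-homogeneous. By Euler's identity,
$V_r=r^{-\beta}\overline U_0^I(y+r\,\cdot)$ satisfies
$(y+rx)\cdot\nabla V_r=\beta rV_r$. Passing to the limit with (R3) gives
$y\cdot\nabla V=0$, and $V'$ minimizes by (R3). The blowups of $V$ are the
constant extensions of the blowups of $V'$, which gives the last identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Lemma~\ref{lem:closed} with $U_j=U$ shows that $\Sigma_i$ is closed, and (R6)
gives the regularity of $\Gamma_i\setminus\Sigma_i$. We bound $\Sigma_i$ by
induction on $d$, simultaneously for all blocks of at most $N$ membranes.
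Theorem~\ref{thm:class}(a) applies to all of them, because
$\gamma_m^-\ge\gamma_N^-$ for $m\le N$.

\emph{Step 1.} If $d=1$, every blowup is a single-gap cone, so
$\Sigma_i=\varnothing$.

\emph{Step 2.} Let $d=2$, and suppose that $x_j\to x_0$ in $\Sigma_i$ with
$x_j\ne x_0$. Blow up at $x_0$ along $r_j=|x_j-x_0|$. By
Lemma~\ref{lem:closed}, the limit $U_0$ has a point $y\in\Sigma_i(U_0)$ with
$|y|=1$. By Lemma~\ref{lem:split} and Theorem~\ref{thm:class}(a), the blowups
at $y$ are flat single-gap cones. This is a contradiction.

\emph{Step 3.} Let $d\ge3$, and suppose that $\Hm^s(\Sigma_i(U))>0$ for some
$s>d-2$. At $\Hm^s$-a.e. point of $\Sigma_i(U)$, the Hausdorff content
$\Hm^s_\infty$ of this set has positive upper density (see
\cite[Chapter~10]{Ve}). Blow up at such a point along radii that realize the
density, and call the rescalings $U_j$ and the limit $U_0$. By
Lemma~\ref{lem:closed}, any open cover of $\Sigma_i(U_0)\cap\overline B_1$
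also covers $\Sigma_i(U_j)\cap\overline B_1$ for large $j$. Hence
$\Hm^s(\Sigma_i(U_0))>0$.

Repeat the argument for $U_0$ at a density point $y\ne0$. By
Lemma~\ref{lem:split}, we obtain a minimizing cone $V'$ in $\R^{d-1}$ with
$\Hm^s(\Sigma_i(V')\times\R)>0$. Thus $\Hm^{s-1}(\Sigma_i(V'))>0$. Since
$s-1>d-3$, this contradicts the induction hypothesis.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:example}
For $N\ge3$, $d\ge2$ and any $\gamma\in(0,1)$, there is a minimizing cone in
$\R^d$ for which some $\Sigma_i$ contains a $(d-2)$-dimensional subspace.
\end{proposition}

\begin{proof}
It suffices to find a planar minimizer with $G=0$ and a singular point at
which all membranes touch. A blowup at that point, extended constantly to
$\R^d$, then has the required property by (R3) and (R4).

Let $T(x_1)$ equal $\bC^{\{1\}}$ for $x_1\le-1$ and $\bC^{\{2\}}$ for
$x_1\ge1$, and be affine in between. It does not vanish. Let $U$ minimize in
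$\Omega=(-L,L)\times(0,H)$ with boundary values $\Psi=(1-x_2)_+^\beta T(x_1)$;
it exists by \cite[Proposition~2.1]{Ma}. The mean of $U$ is harmonic and hence
zero. All constants below are independent of $L$.

\emph{Step 1.} The function $u_1$ is subharmonic and $u_N$ is superharmonic
\cite[Lemma~2.2]{Ma}, so $|U|$ is bounded independently of $L$ and $H$. By
(R4) and scaling, $U$ vanishes at distance at least some $R_0$ from
$\p\Omega$. Fix $H=2R_0+2$. Then $U=0$ near the segment
$\{|x_1|\le L-H,\ x_2=H/2\}$.

\emph{Step 2.} Let $e(x_1)$ be the one-dimensional energy of $U(x_1,\cdot)$ on
$(0,H)$ minus that of $\Psi(x_1,\cdot)$. Minimality of $U$ gives
\[
 \int_{-L}^Le\,dx_1+\int_\Omega|\p_1U|^2\le\int_\Omega|\p_1\Psi|^2\le C .
\]
For $|x_1|<1$ we have $e\ge-C$. For $|x_1|>1$, the slice $\Psi(x_1,\cdot)$ is
a reflected and translated single-gap cone, with gap $k=1$ on the left and
$k=2$ on the right. It minimizes, so Lemma~\ref{lem:face} and strict concavity
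give $e(x_1)\ge c\sum_{i\ne k}\int_0^Hg_i^\gamma\,dx_2$. Consequently
\begin{equation}\label{eq:wrong}
 \sum_{i\ne1}\int_{\Omega\cap\{x_1<-1\}}g_i^\gamma
 +\sum_{i\ne2}\int_{\Omega\cap\{x_1>1\}}g_i^\gamma\le C,
\end{equation}
and the Dirichlet energy of $U$ in each vertical strip of unit width is at
most $C$.

\emph{Step 3.} Harmonic replacement preserves the order, and $W$ is bounded on
bounded sets. So in $B_r(x)\cap\Omega$ the map $U$ differs from its harmonic
replacement by at most $Cr^2$ in Dirichlet energy. The standard Morrey
iteration gives a uniform $C^{0,1/2}$ bound up to the bottom side for
$|x_1|\le L-H$. Hence there is $\eta\in(0,1)$ such that $U\ne0$ on
$\{|x_1|\le L-H,\ x_2=\eta\}$.

For large $L$, \eqref{eq:wrong} provides $t\in(2,L-H-1)$ such that its two
sums, restricted to $|x_1+t|<1$ and $|x_1-t|<1$ respectively, are at most
$C/L$. By (R1), the corresponding gaps are uniformly small in discs of radius
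$\eta/2$ centered on $\{\mp t\}\times[\eta,H/2]$. Take $L$ large and apply
(R5) in these discs. Then only $g_1$ can be nonzero near the left side of
$D=[-t,t]\times[\eta,H/2]$, and only $g_2$ near its right side.

\emph{Step 4.} The compact set $Z=D\cap\p\{U\ne0\}$ meets every path in $D$
from the bottom to the top. It therefore contains a connected set joining the
two vertical sides. All membranes touch on $Z$, and $Z\subset\bigcup_i\Gamma_i$.
Suppose that $Z$ meets no $\Sigma_i$. By (R6), near each point of $Z$ exactly
one gap is not identically zero. Its index is locally constant on $Z$, but it
equals $1$ on the left side and $2$ on the right side. This contradiction
proves the proposition.
\end{proof}

\begin{remark}
Let $N\ge3$, $w_1=w_{N-1}$ and $\gamma\ge\gamma_N^+$. By
Theorem~\ref{thm:class}(b), the constant extension of $U_{\{1\},\{N-1\}}$ to
$\R^d$ minimizes, and its set $\Sigma_1$ is a hyperplane. So the bound on
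$\Sigma_i$ in Theorem~\ref{thm:reg} fails for every $\gamma>2/3$ once $N$ is
large, and the range $\delta\le3/(2N)$ is optimal up to the factor $4/3$. The
free boundaries in this example are still smooth. Whether $\Gamma_i$ is $C^1$
outside a set of codimension two for $\gamma>\gamma_N^-$ is not decided here.
\end{remark}

\appendix
\section{A nonlinear Hardy inequality}

Recall the remainder $R$ from \eqref{eq:R}.

\begin{theorem}\label{thm:hardy}
Let $2/3<\gamma<1$ and $\Lambda=1-\delta^2$. If $\psi\in H^1(0,\infty)$ has
bounded support and $\psi\ge-x^\beta$, then
\begin{equation}\label{eq:hardy}
 \beta^2\int_0^\infty R(x,\psi)\,dx\le\Lambda\int_0^\infty|\psi'|^2\,dx
 +\frac{2\beta}\sigma\sqrt\Lambda\,\psi(0)^\sigma .
\end{equation}
\end{theorem}

For small perturbations supported away from $0$, \eqref{eq:hardy} reduces to
$\frac14\int\psi^2/x^2\le\int|\psi'|^2$. So the first constant is optimal.
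Since $R(x,0)=0$ and $\psi(0)\ge0$, we may treat the positive and negative
parts of $\psi$ separately.

\begin{lemma}\label{lem:below}
Inequality \eqref{eq:hardy} holds if $-x^\beta\le\psi\le0$.
\end{lemma}

\begin{proof}
Put $\phi=\phi_0+\psi$ and $\omega=\beta(\phi^{\gamma/2}-\phi_0^{\gamma/2})$,
and write $R$ for $R(x,\psi)$. Note that $\phi(0)=0$.

\emph{Step 1.} Integration by parts gives
$E(\phi)-E(\phi_0)=\int|\psi'|^2-\beta^2R$. By \eqref{eq:square}, the same
difference equals $\int(\psi'-\omega)^2$. Hence
\[
 \int2\omega\psi'=\int\beta^2R+\omega^2 .
\]
With $\kappa=1/(1+\delta)\in(0,1)$, it follows that
\begin{equation}\label{eq:kappa}
 \int|\psi'|^2\ge\int2\kappa\omega\psi'-\kappa^2\omega^2
 =\kappa\int\beta^2R+(1-\kappa)\omega^2 .
\end{equation}

\emph{Step 2.} For $0<t\le1$ let
\[
 D(t)=(1-t^{\gamma/2})^2-\frac\gamma{2(1-\gamma)}\bigl(1-\gamma+\gamma t-t^\gamma\bigr).
\]
Then $D(1)=0$ and
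\[
 D'(t)=-\frac{\gamma^2}2t^{\gamma-1}
 \left[\frac{t^{-\gamma/2}-1}{\gamma/2}-\frac{1-t^{1-\gamma}}{1-\gamma}\right]\le0,
\]
because $\log(1/t)$ lies between the two fractions. So $D\ge0$ on $[0,1]$.
Taking $t=\phi/\phi_0$ and using
$\frac\gamma{2(1-\gamma)}=\frac{1+\delta}{1-\delta}$, we get
$\omega^2\ge\frac{1+\delta}{1-\delta}\beta^2R$. Inserting this in
\eqref{eq:kappa},
\[
 \int|\psi'|^2\ge\frac1{1+\delta}\Bigl(1+\frac\delta{1-\delta}\Bigr)\int\beta^2R
 =\frac{\beta^2}\Lambda\int R .\qedhere
\]
\end{proof}

For $\psi\ge0$ we slide a supersolution. Put $A=\Lambda^{-1/2}>1$. For
$s\ge0$, the derivative
$R_s(x,s)=\gamma\bigl(x^{\beta-2}-(x^\beta+s)^{\gamma-1}\bigr)$ increases in
$s$, and
\begin{equation}\label{eq:Rs}
 0\le R_s\le\gamma x^{\beta-2},\qquad \beta^2R_s\le\frac\Lambda2\,\frac s{x^2}.
\end{equation}

\begin{lemma}\label{lem:barrier}
There is $y\in C^1[0,\infty)\cap W^{2,1}_{\rm loc}[0,\infty)$ with
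$1\le y\le C(1+\sqrt x)$, $y(0)=1$, $y'(0)=A\beta$, and
\begin{equation}\label{eq:super}
 2\Lambda y''+\beta^2R_s(x,y)\le0\qquad\text{a.e. in }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Y(x)=(1+Ax)^\beta-A^2x^\beta$. Then $Y(0)=1$,
$Y'(0)=A\beta$, and
\[
 2\Lambda Y''=\gamma\beta^2\bigl[(1+Ax)^{\beta-2}-x^{\beta-2}\bigr]<0 .
\]
The function $k(x)=xY'-Y/2$ satisfies $k(0)=-1/2$. A direct computation gives
\[
 \delta^\beta\,k\Bigl(\frac1{A\delta}\Bigr)
 =(1+\delta)^{(1+\delta)/2}-\Bigl(1+\frac\delta2\Bigr)(1-\delta^2)^{-(1-\delta)/4}.
\]
This is positive. Indeed, using $\log(1+\delta)\ge\frac{2\delta}{2+\delta}$,
$\log(1+\frac\delta2)\le\frac\delta2$ and
$\log(1-\delta^2)\ge-\frac{\delta^2}{1-\delta^2}$, we have
\[
 \frac{1+\delta}2\log(1+\delta)-\log\Bigl(1+\frac\delta2\Bigr)
 +\frac{1-\delta}4\log(1-\delta^2)
 \ge\frac{\delta^2}{2(2+\delta)}-\frac{\delta^2}{4(1+\delta)}>0 .
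\]
So $k(x_0)=0$ for some $x_0>0$. Concavity gives $Y-xY'\ge Y(0)=1$. Hence
$Y(x_0)\ge2$, and $Y\ge1$ on $[0,x_0]$.

\emph{Step 2.} Set $y=Y$ on $[0,x_0]$ and $y=Y(x_0)\sqrt{x/x_0}$ on
$[x_0,\infty)$. It is $C^1$ because $k(x_0)=0$. On $(0,x_0)$ we have
$x^\beta+y\le(1+Ax)^\beta$, so
\[
 2\Lambda y''+\beta^2R_s(x,y)
 =\gamma\beta^2\bigl[(1+Ax)^{\beta-2}-(x^\beta+y)^{\gamma-1}\bigr]\le0 .
\]
On $(x_0,\infty)$ we have $2\Lambda y''=-\frac\Lambda2y/x^2$, and
\eqref{eq:super} follows from \eqref{eq:Rs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
By Lemma~\ref{lem:below}, it remains to treat $\psi\ge0$. For $L>0$, consider
\[
 \mathcal F(\psi)=\Lambda\int_0^L|\psi'|^2+\frac{2\beta}\sigma\sqrt\Lambda\,\psi_+(0)^\sigma
 -\beta^2\int_0^LR(x,\psi_+)
\]
on $\{\psi\in H^1(0,L):\psi(L)=0\}$. Since $x^{\beta-2}$ is integrable on
$(0,L)$, \eqref{eq:Rs} shows that $\mathcal F$ is coercive, weakly lower
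semicontinuous, and differentiable. It has a minimizer $\psi$, which we may
take nonnegative. Then $\psi\in W^{2,1}(0,L)\subset C^1[0,L]$, and
\[
 2\Lambda\psi''+\beta^2R_s(x,\psi)=0,\qquad \psi'(0)=A\beta\,\psi(0)^{\gamma/2}.
\]
We show that $\psi\equiv0$. This gives $\mathcal F\ge0$, which is
\eqref{eq:hardy}.

The functions $y_r(x)=r^\beta y(x/r)$ also satisfy \eqref{eq:super}, and
$y_r'(0)=A\beta\,y_r(0)^{\gamma/2}$. They obey $y_r\ge r^\beta$, and they tend
to $0$ uniformly on $[0,L]$ as $r\to0$. If $\psi\not\equiv0$, there is thus a
least $r>0$ with $v=y_r-\psi\ge0$ on $[0,L]$. Then $v(\bar x)=0$ at some
point $\bar x$, and $\bar x<L$ because $v(L)=y_r(L)>0$. Also $v'(\bar x)=0$,
by interior minimality if $\bar x>0$ and by the boundary conditions if
$\bar x=0$. Since $R_s$ increases in $s$,
\[
 2\Lambda v''\le-\beta^2\bigl(R_s(x,y_r)-R_s(x,\psi)\bigr)\le0 .
\]
So $v$ is concave, and therefore $v\le0$. This contradicts $v(L)>0$.
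\end{proof}

\end{document}
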